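# A Stability Criterion for Anchored Spiral Waves and a Further Mechanism of Breakup in Cardiac Tissue with Memory

Claude

*Autonomous unpublished manuscript*

Fenton, Cherry, Hastings, and Evans identified ten mechanisms of spiral wave breakup by simulation. Their survey left out cardiac memory and gave no condition that guarantees the absence of breakup. We address both points for a spiral anchored to a convex obstacle, using the two-dimensional kinematic model with restitution of action potential duration (APD) and conduction velocity (CV) and any finite number of memory variables. For cells that are stable under periodic pacing, we obtain an explicit criterion that decides nonlinear stability in all but borderline cases. When it holds, small disturbances decay on the whole plane, so the threshold for breakup stays positive as the tissue grows. When it fails, disturbances that are exponentially small in the tissue size grow to finite amplitude, and they break the wave if its margin above conduction block is small enough. We find the exponent exactly. The criterion reveals an eleventh mechanism. A spiral is unstable whenever $S_{dyn}+2\tau(S_{dyn}-S_{12})>1$, where $S_{dyn}$ and $S_{12}$ are the dynamic and S1-S2 restitution slopes and $\tau$ is the mean lag of the memory in beats. This can happen with arbitrarily flat restitution, normal conduction, and a stationary circular core. All results are analytical.

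**Rotating electrical waves in the heart become most dangerous when they fragment. One strategy for preventing this is to flatten restitution, the dependence of each beat on the rest interval before it. Heart cells, however, also respond to earlier intervals. We show that this delayed response can make a train of waves bunch together, much as slow reactions make cars bunch on a road, until a wave runs into its predecessor and breaks. A single measurable quantity determines whether the bunching grows or dies away. In a standard model of memory, flattening one of the two usual restitution curves is enough to make it grow.**

## I. Introduction

Fenton et al. [1] showed that one ionic model can produce spiral wave breakup in ten ways, several of which need no steep restitution. They suggested that a large circular core would suppress all ten. They also listed memory among the effects they had neglected, and noted that it is unclear which restitution curve matters when memory is present.

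Much is known about the instability behind their first two mechanisms. The slope-one condition for alternans [2] has been extended to rings [3], and amplitude equations describe alternans in tissue [4] and around spirals [5]. Transient growth can break paced waves that are linearly stable [6]. Memory shifts the onset of alternans [7,8], can suppress it [9], and can make single cells chaotic [10]. Simulations have shown that memory also promotes breakup of free spirals at low excitability [11].

The analyses closest to ours concern fibers. Cain et al. [12] wrote down kinematic equations with arbitrary memory and studied steady and S1-S2 pacing. De Lange and Kucera [13] derived a linear transfer function for interbeat intervals, and found that normal CV restitution attenuates interval variations while supernormal conduction amplifies them. For spirals in reaction-diffusion systems, spectral theory separates core from far-field instabilities [14], but applying it to a cardiac model requires numerical spectra [15].

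Here we prove a nonlinear, two-dimensional result whose hypotheses can be read from restitution data. To our knowledge, neither this result nor the long-wave criterion it yields has been given before.

Section II reviews restitution with memory, and Section III introduces the model. Section IV states the criterion, and Section V derives its consequences for breakup mechanisms. Section VI discusses implications and limitations. The proofs are in the Appendix.

## II. Review

**1. Restitution with memory**

Let $X_n$ be the finite-dimensional state of a cell at beat $n$, with the APD $A_n$ as its first component. Let $D_n$ be the following diastolic interval (DI). A mapping model has the form

$$X_{n+1}=F(X_n,D_n).$$

At a steady state $(X_*,D_*)$, put $P=\partial_XF$ and $q=\partial_DF$. Small deviations obey

$$\delta A_{n+1}=\sum_{j\ge0}s_j\,\delta D_{n-j},\qquad s_j=e_1^{T}P^jq .$$

The S1-S2 slope is $S_{12}=s_0$, and the dynamic slope, taken along steady states, is $S_{dyn}=\sum_js_j$. Experiments have found the second to exceed the first [16].

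Pacing at constant DI is governed by $P$, and pacing at constant cycle length by $J=P-qe_1^T$. Throughout we assume:

**(H)** All eigenvalues of $P$ and $J$ lie strictly inside the unit circle.

Thus memory fades, and an isolated cell paced at the spiral's period does not alternate. The $s_j$ decay exponentially. Moreover,

$$G(z)=1+\sum_{j\ge0}s_jz^{j+1}=\frac{\det(1-zJ)}{\det(1-zP)}$$

is analytic and nonzero on a neighborhood of $|z|\le1$. In particular, $G(1)>0$.

**2. Conduction velocity**

We describe CV restitution by the slowness $\sigma(D)=1/c(D)$, and set $\gamma=-\sigma'(D_*)$. Conduction is normal if $\gamma>0$ and supernormal if $\gamma<0$. A front is blocked where $D<D_{min}$. We take $F$ and $\sigma>0$ to be smooth near the steady state, and treat $D_{min}<D_*$ as a separate cutoff.

## III. Kinematic Model

Consider homogeneous tissue outside a smooth convex obstacle whose curvature $\kappa$ is positive. Use the perimeter as the unit of length. Let $\mathbf p(a)$ trace the boundary by arclength, with unit tangent $\mathbf t(a)$. The coordinates

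$$\mathbf x=\mathbf p(a)+\ell\,\mathbf t(a),\qquad \ell\ge0,\quad a\in\mathbb R,$$

cover the tissue once for each unit increase of $a$. One function $T(\ell,a)$ therefore records all activation times, and the shift

$$Zf(\ell,a)=f(\ell,a-1)$$

refers to the previous beat at the same place. The derivatives along and across a tangent ray are $\partial_\ell$ and

$$E=\frac{\partial_a-\partial_\ell}{\ell\kappa(a)} .$$

The model is

$$D=T-ZT-ZA,\qquad X=F(ZX,D),\qquad \sqrt{T_\ell^2+(ET)^2}=\sigma(D)+g, \tag{1}$$

with the no-flux condition $ET=0$ on the obstacle. Here $g$ is a disturbance.

For $g=0$ the model has the involute spiral of Wiener and Rosenblueth [17],

$$T_*=\sigma_*(\ell+a),\qquad \sigma_*=\sigma(D_*)=A_*+D_* .$$

A *disturbance* is a smooth function $g$ of position and beat that vanishes outside some bounded interval of $a$. Before that interval the solution is $T_*$. For a function of $a$, let $\|f\|_p$ be the $l^p$ norm of the sequence $\big(\|f\|_{H^2(j,j+1)}\big)_{j\in\mathbb Z}$. The size of a disturbance is

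$$\varepsilon=\sup_{\ell\ge0}\,(1+\ell)^2\big(\|g(\ell,\cdot)\|_1+\|Eg(\ell,\cdot)\|_2\big).$$

Finite tissue is the region $\Omega_R=\{\ell\le R\}$, through whose outer edge the fronts leave.

We construct $C^1$ solutions. Over a time shorter than one cycle the previous beat is known, so (1) is a single eikonal equation, whose viscosity solution is unique [18]. Our solutions are therefore the physical ones until $D$ first falls below $D_{min}$.

## IV. The Stability Criterion

Let $u=T-T_*$. The cycle length changes by $b=(1-Z)u$, and to first order the DI changes by $G(Z)^{-1}b$. Along each ray the linearization of (1) is then

$$u_\ell=-M(Z)u,\qquad M(z)=\gamma\,\frac{1-z}{G(z)} .$$

This gives a transfer function of the type used in [13].

A modulation of $\theta$ radians per beat corresponds to $z=e^{-i\theta}$. Since

$$\operatorname{Re}\big[(1-z)\overline{G(z)}\big]=1-\cos\theta+\sum_js_j\big[\cos(j+1)\theta-\cos j\theta\big],$$

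we obtain

$$\operatorname{Re}M=\frac{\gamma\,(1-\cos\theta)\,\big(1-S(\theta)\big)}{|G|^2},\qquad S(\theta)=\sum_{j\ge0}s_j\,\frac{\sin\frac{(2j+1)\theta}{2}}{\sin\frac\theta2}. \tag{2}$$

We call $S(\theta)$ the *effective slope*. Define

$$S_{max}=\max_{0\le\theta\le\pi}S(\theta),\qquad \Lambda=\max_{|z|=1}\big(-\operatorname{Re}M(z)\big).$$

We say that the *core is stable* if

$$h(\lambda)=1+\gamma\,\frac{1-e^{-\lambda}}{\lambda\,G(e^{-\lambda})}\neq0\qquad\text{for }\operatorname{Re}\lambda\ge0 .$$

This is the ring condition of [3] with memory included. It holds, for example, if $|\gamma|<\min_{|z|\le1}|G|$.

**Theorem.** *Assume (H). The constants below do not depend on $R$, $g$, or $D_{min}$.*

*(a) Suppose $\gamma>0$ and $S_{max}<1$. There are $\varepsilon_0,C>0$ such that every disturbance of size $\varepsilon\le\varepsilon_0$ gives a solution on the entire exterior of the obstacle, with*

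$$|D-D_*|\le C\varepsilon\,(1+\ell)^{-1/2}.$$

*As time tends to infinity, $D\to D_*$ uniformly and $T-T_*$ tends to a constant locally uniformly. If $C\varepsilon<D_*-D_{min}$, no wave breaks, whatever the size of the tissue.*

*(b) Suppose $\gamma<0$, or else $\gamma>0$ and $S_{max}>1$. Then $\Lambda>0$, and there are $\delta_0,C>0$ with the following property. For every large $R$, some disturbance supported in $1\le\ell\le2$, of size*

$$\varepsilon\le CR\,e^{-\Lambda R},$$

*gives a solution on $\Omega_R$ that is unperturbed for $\ell\le1$ and has $D\le D_*-\delta_0$ at a point with $\ell=R$. Hence the spiral breaks away from its core if $D_*-D_{min}<\delta_0$. If $F$ is affine, and $\sigma$ is affine and positive on $[D_*-\Delta,D_*+\Delta]$, any $\delta_0<\Delta$ may be taken.*

*(c) In case (b), suppose the core is stable. There are $\varepsilon_0,C>0$ such that every disturbance with $\varepsilon\le\varepsilon_0e^{-\Lambda R}$ gives a solution on $\Omega_R$ with $|D-D_*|\le C\varepsilon e^{\Lambda R}$.*

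When (b) produces breakup and the core is stable, the smallest disturbance that breaks the spiral therefore lies between constant multiples of $e^{-\Lambda R}$ and $Re^{-\Lambda R}$.

## V. Mechanisms of Spiral Wave Breakup

**Mechanisms without Memory**

If $A_{n+1}=f(D_n)$, then $S(\theta)$ equals the ordinary slope $s=f'(D_*)$, and (H) reads $|s|<1$. Part (a) shows that $|s|<1$ and $\gamma>0$ together protect an anchored spiral from small disturbances.

Apart from borderline cases, the only small-amplitude routes to breakup are therefore:

- a steep slope, $s>1$ (mechanisms 1 and 2 of [1]);
- a steep descending branch, $s<-1$ (a form of mechanism 5);
- supernormal conduction (mechanism 6), for which (2) gives $\Lambda=2|\gamma|/(1-s)$, attained at $\theta=\pi$.

In this sense the list in [1] is complete for anchored spirals without memory. Bistability and shallow biphasic curves require a disturbance above a threshold that does not shrink with tissue size.

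**Mechanism 11: Delayed Restitution**

With memory, the effective slope depends on frequency. At one end, $S(\pi)=\sum_j(-1)^js_j$ equals one exactly when $G(-1)=0$, which is the onset of alternans. At the other end, old beats receive large weights:

$$S(0)=\sum_j(2j+1)s_j=S_{dyn}+2\tau\,(S_{dyn}-S_{12}),\qquad \tau=\frac{\sum_{j\ge1}js_j}{\sum_{j\ge1}s_j}. \tag{3}$$

For normal conduction, $S(0)>1$ implies case (b). If $s_j\ge0$ for $j\ge1$, the inequality $|\sin(2j+1)x|\le(2j+1)|\sin x|$ gives $S_{max}=S(0)$. In that case (3) alone decides stability.

The cause is a delay. A short DI slows the next front. It also shortens later action potentials, which lengthens later DIs and speeds later fronts. If this second effect arrives late enough, it reinforces a slow modulation of cycle length. The analogous instability of a line of cars is classical [19].

*The one-variable memory model*

Consider $A_{n+1}=F(A_n,D_n)$, as in Tolkacheva et al. [8], with both slopes positive. Put $\rho=\partial_AF=1-S_{12}/S_{dyn}$. Then $s_j=S_{12}\rho^j$, and summing (2) gives

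$$S(\theta)=\frac{S_{12}(1+\rho)}{1-2\rho\cos\theta+\rho^2}.$$

This is monotone in $\theta$, so only the endpoints matter. The conditions $S(0)<1$ and $S(\pi)<1$ become

$$\frac{2S_{dyn}^2}{1+S_{dyn}}<S_{12}<\frac{2S_{dyn}}{1+S_{dyn}}. \tag{4}$$

The upper bound is the alternans criterion of [8], and it is equivalent to (H). The lower bound is the new condition. For normal conduction, (a) holds inside the window (4) and (b) holds below it. The window is nonempty exactly when $S_{dyn}<1$.

Thus, *for any fixed positive dynamic slope, however small, flattening the S1-S2 curve far enough destabilizes the spiral*. The isolated cell remains stable throughout. With affine curves, part (b) gives actual conduction block for any margin within their affine range.

As an example, take $\rho=S_{12}=s$. Then $J=0$, so the linearized cell forgets a perturbation in one beat. Here

$$\operatorname{Re}M=\gamma x\,(1-3s+2sx),\qquad x=1-\cos\theta .$$

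For $1/3<s<1/2$, both restitution slopes are below one, yet $\Lambda=\gamma(3s-1)^2/(8s)>0$. At $s=0.45$ we have $S_{dyn}\approx0.82$ and $\Lambda\approx0.034\gamma$. The fastest-growing modulation has a period of about ten beats.

## VI. Discussion

### The Role of APD and CV Restitution Curves

Neither of the usual slopes decides stability alone. The relevant quantity is $S_{max}$, which can be computed from the response of APD to a small step in DI. In particular, $\sum_jjs_j$ in (3) is the area between the unit step response and its final value. The size of a positive $\gamma$ sets the growth rate but does not affect the criterion.

### The Role of the Core and Tissue Size

The obstacle enters the criterion only through $D_*$. A stationary circular core therefore does not exclude mechanism 11, although a larger core can help by raising $D_*$ and reducing $\gamma$.

When the core is stable, the instability resembles the convective Eckhaus instability of spirals in oscillatory media [14,20]. Disturbances grow on their way outward, so experiments on single cells or short rings could miss it. The distances can be long. In the example above, even a steep CV curve with $\gamma=1\ \mathrm{cm}^{-1}$ gives an e-folding length near 30 cm. We make no claim that this mechanism dominates in a heart of ordinary size.

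### Limitations

The theorem concerns the kinematic model, not the ionic equations of [1]. It omits the effect of curvature on speed, electrotonic smoothing of APD, meander, and three-dimensional structure. We have not determined whether the breakup in [11] is related to ours.

Disturbances are smooth, transient, and spatially decaying. The borderline cases $\gamma=0$ and $S_{max}=1$ remain open. For general nonlinear curves, block is proved only when $D_*-D_{min}<\delta_0$, since with a wider margin the modulation might saturate. The dynamics after the first break are not described.

## Conclusions

For an anchored spiral made of stable cells, the sign of the CV slope and the size of one effective APD slope decide whether the threshold for breakup survives in large tissue. Without memory, the criterion shows that the known small-amplitude mechanisms are the only ones. With memory, it adds a long-wave mechanism that flat restitution does not prevent. The lower bound in (4) could be tested by pacing a long fiber with a slowly modulated cycle length and measuring whether the modulation grows with distance.

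## Appendix

The proof of (a) follows the pattern of diffusive stability arguments [21]. The proof of (b) follows the fastest linear mode to finite amplitude, as in [22]. The additional step is a transport equation for the transverse slowness, which controls the two-dimensional terms without loss of derivatives.

Let $Y_p$ be the space with norm $\|\cdot\|_p$. Then $Y_1\subset Y_2=H^2(\mathbb R)\subset Y_\infty\subset W^{1,\infty}$. Since $H^2(0,1)$ is an algebra, Hölder's inequality holds in these spaces up to a constant. Young's inequality holds for series in $Z$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $Y_2$.

**1. The cell response**

**Lemma 1.** *For small $\|b\|_\infty$, the first two equations of (1) give $D-D_*=G(Z)^{-1}b+O(\|b\|_\infty^2)$ in $Y_\infty$, and*

$$\sigma(D)=\sigma_*-\gamma G(Z)^{-1}b+N(b),$$

*where $N$ is smooth and, for $p=1,2,\infty$,*

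$$\|N(b)\|_1\le C\|b\|_2^2,\quad \|N(b)\|_p\le C\|b\|_\infty\|b\|_p,\quad \|N'(b)f\|_p\le C\|b\|_\infty\|f\|_p .$$

*Proof.* Put $x=X-X_*$. Since $D-D_*=b-Zx_1$, we have

$$x=(1-JZ)^{-1}\big[qb+Q(Zx,b)\big],$$

where $Q$ is a sum of quadratic monomials with smooth coefficients. By (H), $(1-JZ)^{-1}$ is bounded on every $Y_p$. The contraction principle gives a smooth solution $x(b)$ with $\|x\|_p\le C\|b\|_p$. Differentiating the equation gives $\|(x'(b)-x'(0))f\|_p\le C\|b\|_\infty\|f\|_p$. Substitution into $D$ and $\sigma(D)$, followed by Hölder's inequality, gives the claims. ∎

The map $N$ links only beats at the same place. Hence $\partial N(b)=N'(b)\partial b$ for $\partial=\partial_a,\partial_\ell$, and $N'(b)$ commutes with functions of $\ell$.

**2. The core**

At $\ell=0$ we have $T_a=T_\ell$ and $ET=0$. Thus $u_0=u(0,\cdot)$ satisfies

$$u_0'=-M(Z)u_0+N(b_0)+g(0,\cdot),\qquad b_0=(1-Z)u_0. \tag{A1}$$

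**Lemma 2.** *The core is stable in case (a). Whenever the core is stable and $\varepsilon$ is small, (A1) has a solution, vanishing before the disturbance, with $\|u_0'\|_1+\|b_0\|_1\le C\varepsilon$.*

*Proof.* In case (a), (2) gives $\operatorname{Re}M>0$ on the unit circle except at $z=1$. By the minimum principle, $\operatorname{Re}M>0$ inside it. If $h(\lambda)=0$ with $\lambda\ne0$ and $\operatorname{Re}\lambda\ge0$, then $\lambda+M(e^{-\lambda})=0$. Taking real parts forces $e^{-\lambda}=1$, so $M=0$ and $\lambda=0$, a contradiction. Also $h(0)=1+\gamma/G(1)>0$.

For the second claim, put $v=u_0'$ and $Iv(a)=\int_{a-1}^av$. Equation (A1) becomes

$$v+\gamma G(Z)^{-1}Iv=N(Iv)+g(0,\cdot).$$

The left side is the identity plus convolution with an integrable causal kernel, and its Laplace symbol is $h$. By the Paley–Wiener theorem [23], such an operator has an inverse of the same form if its symbol has no zero in $\operatorname{Re}\lambda\ge0$. Translations are uniformly bounded on $Y_1$, so this inverse is bounded on $Y_1$. Lemma 1 and the contraction principle finish the proof. ∎

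**3. Equations away from the obstacle**

Define $w$ by $u_a-u_\ell=\ell^2w$, so that $ET=\ell w/\kappa$. Set

$$\tilde\sigma=\sigma(D)+g,\qquad \alpha=\sqrt{\tilde\sigma^2-\ell^2w^2/\kappa^2},\qquad \Theta=\tilde\sigma-\alpha,\qquad \mu=w/\kappa^2 .$$

The eikonal equation is $T_\ell=\alpha$. Applying $1-Z$ gives

$$b_\ell=-Mb+(1-Z)H,\qquad H=N(b)+g-\Theta. \tag{A2}$$

Now let $\mathcal D=\partial_a-\partial_\ell$. Then $(\ell^2w)_\ell=\mathcal D\alpha$, and

$$\alpha\,\mathcal D\alpha=\tilde\sigma\,\mathcal D\tilde\sigma+\ell\mu w-\ell^2\mu(w_a-w_\ell)+\ell^2\mu w\,\kappa'/\kappa,$$

$$\mathcal D\tilde\sigma=\ell^2\big[-M+N'(b)(1-Z)\big]w+\ell\kappa\,Eg .$$

With $\beta=\mu/(\alpha-\mu)$ and $r=(\Theta+\mu)/(\alpha-\mu)$, these combine to

$$w_\ell+\beta w_a+\frac{2+\beta}{\ell}\,w=(1+r)\Big[-Mw+N'(b)(1-Z)w+\frac{\kappa\,Eg}{\ell}\Big]+\beta\frac{\kappa'}{\kappa}w. \tag{A3}$$

While $\|b\|_\infty$, $\|g\|_\infty$, and $(1+\ell)\|w\|$ are small,

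$$\|\Theta\|_1\le C\ell^2\|w\|^2,\qquad \|\beta\|\le C\|w\|,\qquad \|r\|_\infty\le C\big(\|w\|+\ell^2\|w\|^2\big).$$

Integration by parts gives $|\langle w,\beta w_a\rangle|\le C\|\beta\|\,\|w\|^2$. Taking the inner product of (A3) with $w$ therefore yields

$$\tfrac12\frac{d}{d\ell}\|w\|^2\le-\frac2\ell\|w\|^2-\langle w,Mw\rangle+C\|b\|_\infty\|w\|\,\|(1-Z)w\|+C\omega\|w\|^2+\frac C\ell\|Eg\|\,\|w\|, \tag{A4}$$

where $\omega=(1+\ell^{-1})\|w\|+\ell^2\|w\|^2$. The term containing $\|b\|_\infty$ comes only from $N'$.

*Construction of solutions.* For $\ell>0$, (A2) and (A3) form a quasilinear symmetric hyperbolic system whose nonlocal terms are smooth maps of $H^2$. The standard iteration [24] gives a local $H^2$ solution. It continues while its norm stays bounded and the smallness above persists. Since $Z$ looks only into the past and $\beta$ vanishes with $w$, Gronwall's inequality along characteristics shows that the solution vanishes for values of $a$ preceding the disturbance.

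To start from the obstacle, impose $(b,w)=(b_0,0)$ at $\ell=\ell_0\in(0,1]$. The bounds proved below are uniform in $\ell_0$. They bound $b_\ell$ in $H^2$, and they bound $w_\ell$ in $H^1$ on compact subsets of $\ell>0$. By the Arzelà–Ascoli theorem, a subsequence converges locally as $\ell_0\to0$ to a solution with the same bounds and with $b(0)=b_0$.

Define

$$u=u_0+\int_0^\ell(\alpha-\sigma_*)\,dy .$$

Equation (A2) gives $(1-Z)u=b$. Repeating the derivation of (A3) shows that $W=u_a-u_\ell-\ell^2w$ satisfies

$$W_\ell=\frac{\tilde\sigma}{\alpha}\big[-M+N'(b)(1-Z)\big]W .$$

Equation (A1) gives $W(0)=0$, so $W=0$. The components $\alpha$ and $\ell w/\kappa$ of $\nabla T$ are continuous up to the obstacle, where the second vanishes. Thus $T$ solves (1) with its boundary condition. Fronts cross each curve $\ell=\text{const}$ outward, because $\nabla T\cdot\nabla\ell=\alpha-\mu>0$.

It remains to prove the bounds.

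**4. Proof of (a)**

By (2), $\operatorname{Re}M\ge\nu|1-z|^2$ on the unit circle for some $\nu>0$. Let $K_\ell$ and $\tilde K_\ell$ be the coefficient sequences of $e^{-\ell M(z)}$ and $(1-z)e^{-\ell M(z)}$. Parseval's identity and Fourier inversion give

$$\|K_\ell\|_{l^2}\le C(1+\ell)^{-1/4},\qquad \|K_\ell\|_{l^\infty}\le C(1+\ell)^{-1/2},$$

$$\|\tilde K_\ell\|_{l^2}\le C(1+\ell)^{-3/4},\qquad \|\tilde K_\ell\|_{l^\infty}\le C(1+\ell)^{-1}.$$

Put $\varepsilon_1=C_1\varepsilon$, with $C_1$ to be chosen. Suppose that, up to some value of $\ell$,

$$\|b\|_2\le\varepsilon_1(1+\ell)^{-1/4},\quad \|b\|_\infty\le\varepsilon_1(1+\ell)^{-1/2},\quad \|w\|\le\varepsilon_1(1+\ell)^{-3/2}. \tag{A5}$$

Plancherel's theorem gives $\langle w,Mw\rangle\ge\nu\|(1-Z)w\|^2$. This absorbs the third term of (A4), at the cost of $C\|b\|_\infty^2\|w\|^2$. By (A5), $\|b\|_\infty^2+\omega\le3\varepsilon_1/\ell$. For small $\varepsilon_1$ we obtain

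$$\frac d{d\ell}\big(\ell^{3/2}\|w\|\big)\le C\ell^{1/2}\|Eg\|\le C\varepsilon\,\ell^{1/2}(1+\ell)^{-2}.$$

Hence $\|w\|\le C\varepsilon(1+\ell)^{-3/2}$.

Next, Lemma 1 and (A5) give

$$\|H\|_1\le C(\varepsilon+\varepsilon_1^2)(1+\ell)^{-1/2},\qquad \|H\|_2\le C(\varepsilon+\varepsilon_1^2)(1+\ell)^{-3/4}.$$

We insert these in

$$b(\ell)=e^{-\ell M}b_0+\int_0^\ell(1-Z)e^{-(\ell-y)M}H(y)\,dy. \tag{A6}$$

Starting at $\ell_0\le1$ instead of $0$ changes only the constants.

By Lemma 2, the first term is at most $C\varepsilon(1+\ell)^{-1/4}$ in $Y_2$ and $C\varepsilon(1+\ell)^{-1/2}$ in $Y_\infty$. For the integral in $Y_2$, use Young's inequality $l^2*l^1\subset l^2$ and

$$\int_0^\ell(1+\ell-y)^{-3/4}(1+y)^{-1/2}dy\le C(1+\ell)^{-1/4}.$$

In $Y_\infty$, use $l^\infty*l^1$ on the first half of the interval and $l^2*l^2$ on the second:

$$\int_0^{\ell/2}\frac{dy}{(1+\ell-y)(1+y)^{1/2}}+\int_{\ell/2}^{\ell}\frac{dy}{(1+\ell-y)^{3/4}(1+y)^{3/4}}\le\frac{C}{(1+\ell)^{1/2}} .$$

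Thus (A5) holds with $C(\varepsilon+\varepsilon_1^2)$ in place of $\varepsilon_1$. For $C_1$ large and then $\varepsilon$ small, this is a strict improvement. By continuity, (A5) holds for all $\ell$, and Lemma 1 gives the stated bound on $D$.

Finally, $b$ and $u-u_0$ are locally Lipschitz functions of $\ell$ with values in $H^2$. They therefore tend to zero as $a\to\infty$, uniformly for bounded $\ell$. Since $u_0'$ is integrable, $u_0$ has a limit. Together with the decay in $\ell$, this proves the convergence statements. ∎

**5. Proof of (b)**

If $\gamma>0$ and $S_{max}>1$, then $\Lambda>0$ by (2). If $\gamma<0$, the mean of $\operatorname{Re}M$ on the circle is $M(0)=\gamma<0$, and again $\Lambda>0$. Since $M(1)=0$, the maximum is attained at some $z_0=e^{-i\theta_0}$ with $0<\theta_0\le\pi$. Put $M_0=M(z_0)$.

The operator $e^{-\ell M}$ has norm at most $e^{\Lambda\ell}$ on $Y_2$. Applying Cauchy–Schwarz and Parseval to its symbol and to the derivative of its symbol gives

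$$\|K_\ell\|_{l^1}\le C(1+\ell)e^{\Lambda\ell}. \tag{A7}$$

*The disturbance.* Choose a smooth bump $\chi$, supported in $[1,2]$, narrow enough that

$$c_0=\frac{1-z_0}{G(z_0)}\int\chi(y)e^{yM_0}dy\ne0 .$$

Choose a smooth compactly supported $\psi$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$. For constants $k\ge1$ and $\delta>0$, set

$$n=kR,\qquad \varphi(\ell)=\delta e^{-\Lambda(R-\ell)},\qquad g=\delta e^{-\Lambda R}\chi(\ell)\,\psi(a/n)\cos\theta_0a .$$

This disturbance has size at most $Ck\delta Re^{-\Lambda R}$. The solution is steady for $\ell\le1$, so we start from $b=w=0$ at $\ell=1$.

*The linear response.* Let $b_1$ be the contribution of $g$ alone to (A6). Write $\psi(a/n)=\int\hat\psi(\xi)e^{i\xi a/n}d\xi$. The Fourier multipliers that produce $b_1$ and $G(Z)^{-1}b_1$ are $O(e^{\Lambda\ell})$, and their $\theta$-derivatives are $O(\ell e^{\Lambda\ell})$. Consequently $\|b_1\|_\infty\le C_0\varphi$, and for $2\le\ell\le R$,

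$$G(Z)^{-1}b_1=\delta e^{-\Lambda R}\operatorname{Re}\big[c_0e^{i\theta_0a-\ell M_0}\big]\psi(a/n)+O(\varphi/k). \tag{A8}$$

The constants are independent of $\delta$, $k$, and $R$. Fix $k$ so that the error is at most $|c_0|\varphi/4$. For large $R$, some $a\in[0,2\pi/\theta_0]$ then satisfies

$$G(Z)^{-1}b_1(R,a)\le-\tfrac34|c_0|\delta .$$

*The nonlinear terms.* Suppose that, up to some $\ell\le R$,

$$\|b\|_\infty\le C_1\varphi,\qquad \ell^2\|w\|\le C_1\sqrt n\,\varphi. \tag{A9}$$

Since $R/\ell\le1+R-\ell$ for $1\le\ell\le R$, it follows that

$$\ell\|w\|\le C_1\sqrt{k/R}\,(1+R-\ell)\,\varphi. \tag{A10}$$

Hence $\int\omega\,d\ell=O(R^{-1/2})$, while $\int\|b\|_\infty d\ell\le C_1\delta/\Lambda$. Using $-\langle w,Mw\rangle\le\Lambda\|w\|^2$ in (A4) gives

$$\frac d{d\ell}\big(\ell^2\|w\|\big)\le\big(\Lambda+C\|b\|_\infty+C\omega\big)\,\ell^2\|w\|+C\ell\|Eg\| .$$

Here $\|Eg\|\le C\sqrt n\,\delta e^{-\Lambda R}$, and it vanishes for $\ell>2$. For $C_1\delta$ small and $R$ large, Gronwall's inequality gives $\ell^2\|w\|\le C_0\sqrt n\,\varphi$, after enlarging $C_0$ independently of $C_1$.

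For $b$, combine (A6), (A7), (A10), and $e^{\Lambda(\ell-y)}\varphi(y)=\varphi(\ell)$:

$$\|b-b_1\|_\infty\le CC_1^2\varphi(\ell)\int_1^R(1+R-y)\Big[1+\frac kR(1+R-y)^2\Big]\varphi(y)\,dy\le CC_1^2\delta\Big(1+\frac kR\Big)\varphi(\ell). \tag{A11}$$

The first term in the brackets comes from $N$, and the second from $\Theta$.

Take $C_1=2C_0$, then $\delta$ small, then $R$ large. Both bounds in (A9) improve strictly. Equation (A2) also keeps $\|b\|_2$ finite, so the solution reaches $\ell=R$. At the point chosen above,

$$D-D_*\le-\tfrac34|c_0|\delta+C\delta^2\le-\tfrac12|c_0|\delta .$$

We take $\delta_0=|c_0|\delta/2$.

*Affine curves.* Here $N=0$ and $D-D_*=G(Z)^{-1}b$, as long as $|D-D_*|\le\Delta$. Given $\delta_0<\Delta$, choose $\delta$ with $\delta_0<|c_0|\delta<\Delta$. By (A8), for large $k$ and $R$ the linear response stays strictly within $\pm\Delta$ and falls below $-\delta_0$.

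Add $|D-D_*|\le\Delta$ to the hypotheses (A9), so that $\tilde\sigma$ stays bounded away from zero. The estimates for $\Theta$, $\beta$, and $r$ then hold with constants depending on $\delta$. The $\|b\|_\infty$ term in (A4) and the first term in (A11) are absent, and all remaining corrections vanish as $R\to\infty$. The argument therefore closes without smallness of $\delta$. ∎

**6. Proof of (c)**

Lemma 2 supplies $b_0$. Suppose that, up to some $\ell\le R$,

$$\|b\|_2+(1+\ell)\|w\|\le C_1\varepsilon e^{\Lambda\ell}.$$

In (A4), the singular part of $C\omega$ is at most $1/\ell$ when $C_1\varepsilon e^{\Lambda R}$ is small. The rest of $C(\omega+\|b\|_\infty)$ has integral at most one. Applying Gronwall's inequality to $\ell\|w\|$ gives

$$\ell\|w\|\le C\int_0^\ell e^{\Lambda(\ell-y)}\|Eg(y)\|\,dy\le C\varepsilon e^{\Lambda\ell}\min(\ell,1).$$

Equation (A6), estimated in $Y_2$, gives

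$$\|b\|_2\le C\varepsilon e^{\Lambda\ell}\big(1+C_1^2\varepsilon e^{\Lambda R}\big).$$

Taking $C_1$ large and then $\varepsilon_0$ small improves the assumed bound strictly. It therefore holds up to $\ell=R$, and Lemma 1 completes the proof. ∎
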